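\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{assume}[lemma]{Assumption}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title{TIGHT DISTANCE-REGULAR GRAPHS\\ WITH DIAMETER AT LEAST FIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A nonbipartite distance-regular graph $\G$ with diameter $d\ge3$ is called {\it tight} if it attains the Fundamental Bound of Juri\v{s}i\'c, Koolen and Terwilliger. For $d\ge 6$, we show that $\G$ is tight if and only if it is the Johnson graph $J(2d,d)$ or the halved cube $\frac12H(2d,2)$. More generally, we show that a locally connected $1$-homogeneous graph with $d\ge6$ is a Johnson graph, a halved cube, or the folded graph of one of these. For $d=5$, we show that every tight graph is an antipodal double cover, and we express its intersection array in three parameters. In particular a primitive tight graph has diameter at most $4$, and this is best possible.
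\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G$ be a distance-regular graph whose diameter $d$ is at least $3$, and let $k=\theta_0>\theta_1>\cdots>\theta_d$ be its eigenvalues. Juri\v{s}i\'c, Koolen and Terwilliger \cite{JKT} proved the {\it Fundamental Bound}
\begin{equation}\label{FB}
\Bigl(\theta_1+\frac{k}{a_1+1}\Bigr)\Bigl(\theta_d+\frac{k}{a_1+1}\Bigr)\ \ge\ -\frac{ka_1b_1}{(a_1+1)^2},
\end{equation}
and called the nonbipartite graphs that attain it {\it tight}. They showed that the intersection array of a tight graph depends on $d$ parameters, and that the tight graphs are the $1$-homogeneous graphs with $a_1\ne0$ and $a_d=0$. Their only examples with $d\ge5$ are the Johnson graph $J(2d,d)$ and the halved cube $\frac12H(2d,2)$.

\medskip\noindent
Our first result determines the case of equality in (\ref{FB}) for all $d\ge6$. In that range we show that the following are equivalent: (i) $\G$ is tight; (ii) $\G$ is $J(2d,d)$ or $\frac12H(2d,2)$. See Theorem \ref{main}.

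\medskip\noindent
Our second result drops the condition $a_d=0$. We show that if $\G$ is $1$-homogeneous and locally connected with $d\ge6$, then $\G$ is one of the two graphs above, the halved $(2d+1)$-cube, the folded Johnson graph $\bar J(4d,2d)$, or the folded halved $4d$-cube. See Theorem \ref{homog}.

\medskip\noindent
Our third result concerns $d=5$. We show that a tight graph of this diameter is an antipodal double cover, and we give its intersection array in terms of three parameters. See Theorem \ref{five}. Consequently (\ref{FB}) is strict for every primitive graph with $d\ge5$; the Patterson graph shows that this fails for $d=4$. For $d=5$ we do not obtain a full classification: we leave open whether there are tight double covers besides $J(10,5)$ and $\frac12H(10,2)$.

\medskip\noindent
The closest earlier results involve the scalar $b=b_1/(1+\theta_1)$. Koolen, Lee, Li, Li, Liang and Tan \cite{KLL} conjectured that the diameter of a tight graph with $b\ge2$ is bounded by a function of $b$. Koolen, Abdullah, Gebremichel and Lee \cite{KAGL} proved this. They showed that a $1$-homogeneous graph with $d\ge5$, $a_1>0$ and $c_2\ge2$ is a regular near $2d$-gon, is one of the five graphs above, or has valency at most $F(b)$, where $F$ is a polynomial of degree $10$. This leaves finitely many undetermined graphs for each value of $b$. Our results remove the last alternative for all $b$ when $d\ge6$, and replace the function in the conjecture by the constant $5$.

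\medskip\noindent
We work with the equitable partitions of the local graph introduced by Juri\v{s}i\'c and Koolen \cite{JK1}. When the diameter is large, these force an edge and a vertex adjacent to neither of its ends to have few common neighbours. Outside one case, treated in Section 6, we deduce that the local graph is the point graph of a partial geometry. The idea of recovering lines as large cliques goes back to Bruck and Bose; see Neumaier \cite{Neu}, Metsch \cite{Met}, and Koolen, Lv, Markowsky and Park \cite{KLMP}. The claw bounds in those papers do not cover our range of parameters, and we use the inequality in Lemma \ref{count} in their place.

\section{Preliminaries}

This section fixes notation and lists the results we quote. Our general reference is \cite{BCN}.

\medskip\noindent
Let $\G$ be a distance-regular graph with diameter $d\ge3$, distance function $\partial$, valency $k$, and intersection numbers $p^h_{ij}$, $a_i$, $b_i$, $c_i$. We write $\G_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\G(x)=\G_1(x)$, $k_i=|\G_i(x)|$. The {\it local graph} $\Delta(x)$ is the graph induced on $\G(x)$. We call $\G$ {\it locally connected} if every local graph is connected. When $\partial(x,z)=2$, the {\it $\mu$-graph} $M(x,z)$ is the graph induced on $\G(x)\cap\G(z)$.

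For adjacent $x,y$ put $D_i^j=D_i^j(x,y)=\G_i(x)\cap\G_j(y)$. We call $\G$ {\it $1$-homogeneous} if the nonempty sets $D_i^j$ form an equitable partition whose parameters do not depend on $(x,y)$. In that case the local graphs are strongly regular, all with the same parameters $(k,a_1,\lambda,\mu)$.

\begin{lemma}[{\cite[Thms.~11.2, 11.7, 12.6]{JKT}}]\label{tight}
The graph $\G$ is tight if and only if it is $1$-homogeneous and locally connected with $a_d=0$. In this case the second largest eigenvalue of each local graph is $-1-b_1/(1+\theta_d)$.
\end{lemma}

\begin{lemma}[{\cite[Thm.~1.3.1, Prop.~1.3.2, Thm.~3.12.4]{BCN}}]\label{srg}
Let $\Delta$ be a connected noncomplete strongly regular graph with parameters $(k,a,\lambda,\mu)$ and distinct eigenvalues $a>r>-n$. Then $r\ge0$, $n>1$, and (i)--(iv) hold.
\begin{enumerate}
\item $a=\mu+rn$, \ $\lambda=\mu+r-n$, \ $a-\lambda-1=(r+1)(n-1)$, \ $k\mu=(a-r)(a+n)$.
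\item The numbers $r,n$ are integers, unless $a=2\mu$ and $\lambda=\mu-1$.
\item A clique has at most $1+a/n$ vertices. If it has exactly this many, in which case it is called a {\bf Delsarte clique}, then each vertex outside it has exactly $\mu/n$ neighbours in it.
\item {\rm(Seidel)} If $n=2$, then $\Delta$ is a lattice graph, a triangular graph, a cocktail party graph, the Petersen, Clebsch, Schl\"afli or Shrikhande graph, or a Chang graph.
\end{enumerate}
\end{lemma}

\begin{lemma}[Juri\v{s}i\'c and Koolen]\label{JK}
Suppose $\G$ is $1$-homogeneous with $d\ge5$ and $\mu\ge1$.
\begin{enumerate}
\item {\rm\cite{JK1}} The $\mu$-graphs are not complete; that is, $c_2\ne\mu+1$.
\item {\rm\cite{JK2}} If $c_2=\mu+2$ and $\lambda\ne0$, then $\G$ is a Johnson graph $J(2m,m)$, a folded Johnson graph $\bar J(4m,2m)$, a halved $m$-cube, or a folded halved $2m$-cube, for some $m$.
\end{enumerate}
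\end{lemma}

\noindent
The cited theorems allow every diameter. The further graphs that occur in them have $d\le4$.

\begin{lemma}[Higman; see {\cite[1.2.3]{PT}}]\label{higman}
A generalized quadrangle with $s+1\ge3$ points on each line and $t+1\ge3$ lines on each point satisfies $s\le t^2$.
\end{lemma}

\section{Partitions of the local graph}

\begin{df}\label{setup}
Let $\G$ be a locally connected $1$-homogeneous graph with diameter $d\ge3$. We write $a=a_1$, we let $\lambda,\mu,r,n$ be as in Lemma \ref{srg} for a local graph, and we put
\[
\varphi(\xi)=(r-\xi)(n+\xi).
\]
For adjacent vertices $x,y$ we define
\begin{align*}
\alpha_i&=|\G_{i-1}(z)\cap D_1^1| &&(z\in D_i^{i-1},\ \ 1\le i\le d),\\
\gamma_i&=|\G_{i-1}(z)\cap D_1^1|,\qquad \beta_i=|\G_{i+1}(z)\cap D_1^1| &&(z\in D_i^i,\ \ 1\le i\le d-1).
\end{align*}
Each distance matrix is a polynomial in the adjacency matrix, so by $1$-homogeneity these numbers do not depend on $x,y,z$. We note that $\alpha_1=0$ and $\alpha_2=\mu$.
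\end{df}

\noindent
For vertices $x,z$ at distance $i$ we split $\G(x)$ into the sets
\[
\cC_i=\G(x)\cap\G_{i-1}(z),\qquad \cA_i=\G(x)\cap\G_i(z),\qquad \cB_i=\G(x)\cap\G_{i+1}(z).
\]
Suppose $1\le i\le d-1$. No edge joins $\cC_i$ to $\cB_i$, and $\Delta(x)$ is connected. Hence $\cA_i\neq\emptyset$, and $\gamma_i,\beta_i$ are defined and positive. The three sets form an equitable partition of $\Delta(x)$ with quotient matrix
\[
Q=\begin{pmatrix}\alpha_i&a-\alpha_i&0\\ \gamma_i&a-\gamma_i-\beta_i&\beta_i\\ 0&\alpha_{i+1}&a-\alpha_{i+1}\end{pmatrix}.
\]
This is the CAB partition of \cite{JK1}, with different letters. The next lemma is a form of the recursion found there.

\begin{lemma}\label{cab}
With reference to Definition \ref{setup}, the following hold for $1\le i\le d-1$.
\begin{gather}
\mu c_i=\alpha_{i+1}\gamma_i,\qquad \mu a_i=\alpha_{i+1}(a-\alpha_i),\qquad \mu b_i=(a-\alpha_i)\beta_i,\label{abc}\\
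\gamma_i(a-\alpha_i-\alpha_{i+1})=\varphi(\alpha_i),\label{gam}\\
\beta_i(\alpha_i+\alpha_{i+1}-a)=\varphi(a-\alpha_{i+1}).\label{bet}
\end{gather}
\end{lemma}

\begin{proof}
The adjacency matrix $B$ of $\Delta(x)$ satisfies $-\varphi(B)=\mu J$, where $J$ is the all-ones matrix. So every row of $-\varphi(Q)$ equals $\mu(c_i,a_i,b_i)$. The $(3,1)$ and $(1,3)$ entries give the outer equations in (\ref{abc}). The $(1,1)$ and $(3,3)$ entries give
\[
(a-\alpha_i)\gamma_i-\varphi(\alpha_i)=\mu c_i,\qquad \alpha_{i+1}\beta_i-\varphi(a-\alpha_{i+1})=\mu b_i,
\]
and (\ref{gam}), (\ref{bet}) follow. Counting edges between $\cC_i$ and $\cA_i$ gives $c_i(a-\alpha_i)=a_i\gamma_i$, which yields the middle equation in (\ref{abc}).
\end{proof}

\begin{lemma}\label{mono}
With reference to Definition \ref{setup}, (i)--(iii) hold.
\begin{enumerate}
\item $\alpha_1\le\alpha_2\le\cdots\le\alpha_d$.
\item $\alpha_i+\alpha_j\le a$ whenever $i+j\le d+1$.
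\item $\alpha_d=a$ if and only if $\G$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z\in D_i^{i-1}(x,y)$ with $i<d$, and choose a neighbour $z'$ of $z$ in $\G_{i+1}(x)$. Then $z'\in D_{i+1}^i$ and $\G_{i-1}(z)\cap D_1^1\subseteq\G_i(z')\cap D_1^1$.

(ii) Take a geodesic $z,\dots,y,x,\dots,z'$ of length $i+j-1$ with $\partial(z,y)=i-1$ and $\partial(x,z')=j-1$. The sets $\G_{i-1}(z)$ and $\G_{j-1}(z')$ are disjoint, and they meet $D_1^1$ in $\alpha_i$ and $\alpha_j$ vertices.

(iii) The graph induced on $\cC_d$ has valency $\alpha_d$. Since $\Delta(x)$ is connected, $\alpha_d=a$ if and only if $\cC_d=\G(x)$, that is, $a_d=0$. Now apply Lemma \ref{tight}.
\end{proof}

\begin{cor}\label{split}
With reference to Definition \ref{setup}, suppose $d\ge5$. Then (i), (ii) hold.
\begin{enumerate}
\item The numbers $r,n$ are integers, and $n\ge2$.
\item $\alpha_3\le r$ if and only if $\alpha_3+\alpha_4\le a$. In particular $\alpha_3\le r$ if $d\ge6$.
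\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $\alpha_2+\alpha_3\le a$, so $\mu\le r$ by (\ref{gam}). Hence $a=\mu+rn>2\mu$, and Lemma \ref{srg}(ii) applies.

(ii) Use (\ref{gam}) with $i=3$, and Lemma \ref{mono}(ii).
\end{proof}

\section{The $\mu$-graph}

In Sections 4--6 we work in the following setting.

\begin{assume}\label{star}
The graph $\G$ is as in Definition \ref{setup}, with $d\ge5$ and $\alpha_3\le r$. We abbreviate
\[
\gamma=\gamma_2,\qquad g=\gamma-1,\qquad b=n-1.
\]
\end{assume}

\noindent
By a {\it split triple} we mean three vertices that span exactly one edge. Recall that a graph has no split triple if and only if it is complete multipartite, where parts of size one are allowed. Each $\mu$-graph is a set $\cC_2$, so it has $c_2$ vertices and valency $\mu$.

\begin{lemma}\label{basic}
Under Assumption \ref{star}, (i)--(iii) hold.
\begin{enumerate}
\item A split triple in $\G$ has at most $\gamma$ common neighbours. A split triple in a local graph has at most $g$ common neighbours in that local graph.
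\item $\mu c_2=\mu(\mu+n)+r(gn-\mu)$, and $\mu c_2\le\gamma r$.
\item $\mu<r$ and $\gamma b<\mu+n$. The last inequality is equivalent to $gb\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the edge $xy$ and the vertex $z$ form a split triple with a common neighbour, then $z\in D_2^2$, so there are exactly $\gamma$ common neighbours. For a triple in $\Delta(w)$, one of them is $w$.

(ii), (iii) With $i=2$, lines (\ref{abc}) and (\ref{gam}) read
\[
\mu c_2=\gamma\alpha_3,\qquad \gamma(rn-\alpha_3)=(r-\mu)(\mu+n).
\]
Since $\alpha_3\le r$ we obtain (ii), and also $0<\gamma rb\le(r-\mu)(\mu+n)<r(\mu+n)$.
\end{proof}

\noindent
The next lemma is essentially due to Juri\v{s}i\'c and Koolen \cite{JK3}.

\begin{lemma}\label{parts}
Under Assumption \ref{star}, a complete multipartite $\mu$-graph has at most $\gamma+1$ parts.
\end{lemma}

\begin{proof}
Let $M=M(x,z)$ be complete multipartite. Pick $y\in\cA_2$, and let $G$ be the set of its $\gamma$ neighbours in $M$. Two nonadjacent vertices of $M$ have $\mu$ common neighbours in $M$, hence no others in $\Delta(x)$. So $G$ is a clique. If $M$ has at least $\gamma+2$ parts, choose $u,u'$ in two different parts that miss $G$. Then $u,u',y$ is a split triple with the $\gamma+1$ common neighbours $G\cup\{x\}$, contrary to Lemma \ref{basic}(i).
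\end{proof}

\begin{prop}\label{cases}
Under Assumption \ref{star}, one of the following holds.
\begin{enumerate}
\item $n=2$.
\item $n\ge3$, \ $g\ge1$, \ $gb\le\mu\le gn$, and $r\ge gn^2$.
\item $\gamma=1$, every $\mu$-graph is $K_{\mu,\mu}$, \ $n=r+\mu$, \ $\lambda=0$, and $\alpha_3=2\mu^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=M(x,z)$ be a $\mu$-graph. First assume $\gamma=1$. A split triple in $M$ would have the two common neighbours $x,z$, so $M$ is complete multipartite. By Lemma \ref{parts} it is $K_{\mu,\mu}$. Thus $c_2=2\mu$, and (iii) follows from Lemma \ref{basic}(ii), Lemma \ref{srg}(i) and (\ref{abc}).

Now assume $g\ge1$. We show $\mu\le gn$. Suppose $\mu\ge gn+1$, and put $m=c_2-\mu\ge1$. By Lemma \ref{basic}(ii),
\[
m\ \le\ n-\frac r\mu\ \le\ n-\frac{c_2}{\gamma}\ <\ n-\frac{gn}{\gamma}\ =\ \frac n\gamma\ \le\ \frac n2 .
\]
Each vertex of $M$ is adjacent to all but $m$ vertices of $M$. Counting $x$ and $z$, any three vertices of $M$ therefore have at least
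\[
c_2-3m+2=\mu-2m+2>(g-1)n+3>\gamma
\]
common neighbours. So $M$ is complete multipartite, with parts of size $m$. It has $1+\mu/m>1+g\gamma\ge\gamma+1$ parts, contrary to Lemma \ref{parts}.

Hence $j:=gn-\mu$ is nonnegative, and $j\le g$ by Lemma \ref{basic}(iii). If $n\ge3$, then Lemma \ref{basic}(ii) gives
\[
r(\gamma-j)\ \ge\ (gn-j)(\gamma n-j)\ =\ gn^2(\gamma-j)+j\bigl(gn(n-2)-n+j\bigr)\ \ge\ gn^2(\gamma-j).
\]
So $r\ge gn^2$, and (ii) holds.
\end{proof}

\section{Cliques in the local graph}

In this section we exclude case (ii) of Proposition \ref{cases}. We put
\[
L=r-n+g=\lambda-\mu+g,\qquad K=(g-1)(r+1)b,\qquad \Theta=\tfrac12(r-n+2).
\]

\begin{lemma}\label{num}
In case (ii) of Proposition \ref{cases}, the following hold.
\begin{enumerate}
\item $\Theta\ge2gb$ and $K<2gb\,\Theta$.
\item Suppose $g\ge2$. If $\xi\le b(gn-1)$ and $\xi(L-\xi)\le K$, then $\xi<gn$.
\end{enumerate}
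\end{lemma}

\begin{proof}
(i) We have $2\Theta-4gb\ge g(n-2)^2-(n-2)\ge0$ and $2gb\,\Theta-K=b(r+1-gb)>0$.

(ii) The function $f(\xi)=\xi(L-\xi)-K$ is concave, so it is enough to show that it is positive at $gn$ and at $b(gn-1)$. Using $r\ge gn^2$, we find
\begin{align*}
f(gn)&=(g+b)(r-gn^2)+g^2n+gn^2(n-2)-(g-1)b>0,\\
b^{-1}f\bigl(b(gn-1)\bigr)&=gb(r-gn^2)+gn(g+n-2)-2(g-1)>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{count}
Under Assumption \ref{star}, let $uv$ be an edge of a local graph $\Delta$, and let $H$ be the set of the $\lambda$ common neighbours of $u,v$ in $\Delta$. For $w\in H$, let $\delta(w)$ be the number of vertices in $H\setminus\{w\}$ that are not adjacent to $w$. Then
\begin{align}
\sum_{w\in H}\delta(w)&\le(r+1)b(\mu-1),\label{sum}\\
\sum_{w'\in H\cap\G(w)}\delta(w')&\le K+(\mu-1-g)\,\delta(w)\qquad(w\in H).\label{key}
\end{align}
\end{lemma}

\begin{proof}
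All counting takes place in $\Delta$. Let $S_u$ be the set of neighbours of $u$ that are neither equal nor adjacent to $v$, and define $S_v$ likewise. Each of these sets has $a-\lambda-1=(r+1)b$ vertices, and each of those vertices has at most $\mu-1$ neighbours in $H$. For $w\in H$, the $\lambda$ common neighbours of $u,w$ consist of $v$, of $\lambda-1-\delta(w)$ vertices in $H$, and therefore of $\delta(w)$ vertices in $S_u$. Counting the edges between $H$ and $S_u$ gives (\ref{sum}).

Fix $w\in H$, put $\delta=\delta(w)$, and count the walks $w,w',w''$ with $w''\in H$. Sorting by $w''$, we find there are $a+(\lambda-1-\delta)\lambda+\delta\mu$ of them. Now sort by $w'$.
\begin{itemize}
\item Each of $u,v$ contributes $\lambda$.
\item Each of the $\lambda-1-\delta$ neighbours $w'$ of $w$ in $H$ contributes $\lambda-1-\delta(w')$.
\item Each of the $2\delta$ neighbours of $w$ in $S_u\cup S_v$ contributes at most $\mu-1$.
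\item Each of the remaining $(r+1)b-\delta$ neighbours of $w$ forms a split triple with $u,v$, so it contributes at most $g$.
\end{itemize}
Hence the left side of (\ref{key}) is at most
\[
2\lambda-a-(\lambda-1-\delta)+\delta(\mu-2)+g\bigl((r+1)b-\delta\bigr),
\]
and this equals the right side.
\end{proof}

\begin{lemma}\label{big}
In case (ii) of Proposition \ref{cases}, every edge of a local graph $\Delta$ lies in a clique of $\Delta$ with more than $\lambda+2-2gb$ vertices.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{count}, and note $\lambda>0$. Choose $w\in H$ with $\delta=\delta(w)$ minimal. Subtracting $(\lambda-1-\delta)\delta$ from both sides of (\ref{key}), we get
\begin{equation}\label{min}
0\ \le\sum_{w'\in H\cap\G(w)}\bigl(\delta(w')-\delta\bigr)\ \le\ K-\delta(L-\delta).
\end{equation}
The ratio $(\mu-1)/\lambda=(\mu-1)/(\mu-1+r-b)$ increases with $\mu$, and $\mu\le gn$. So (\ref{sum}) gives
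\begin{equation}\label{dbound}
\delta\le\frac{(r+1)\,b\,(gn-1)}{r+(g-1)n}.
\end{equation}

First assume $g=1$. Then $K=0$, and $\delta<b^2+1<L$ by (\ref{dbound}) and $r\ge n^2$. By (\ref{min}) we find $\delta=0$, and then $\delta(w')=0$ for all $w'\in H$. So $H\cup\{u,v\}$ is a clique.

Next assume $g\ge2$. Then $\delta\le b(gn-1)$ by (\ref{dbound}), so $\delta<gn\le\Theta$ by (\ref{min}) and Lemma \ref{num}. Let $Y$ be the number of $w'\in H$ with $\delta(w')\ge\Theta$. At least $Y-\delta$ of these are adjacent to $w$, so (\ref{min}) gives $(Y-\delta)(\Theta-\delta)\le K-\delta(L-\delta)$. Since $L-\Theta=\Theta+g-2\ge2gb$, it follows that
\[
Y(\Theta-\delta)\le K-\delta(L-\Theta)<2gb(\Theta-\delta).
\]
Thus $Y<2gb$. Two distinct nonadjacent vertices $w',w''\in H$ have at least $\lambda-\delta(w')-\delta(w'')$ and at most $\mu-2$ common neighbours in $H$, so $\delta(w')+\delta(w'')\ge2\Theta$. Therefore the $\lambda-Y$ vertices $w'\in H$ with $\delta(w')<\Theta$ form a clique, to which we add $u$ and $v$.
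\end{proof}

\noindent
We call $\G$ {\it locally geometric} if each local graph has a family of Delsarte cliques, called {\it lines}, such that each of its edges lies in exactly one line.

\begin{lemma}\label{geom}
In case (ii) of Proposition \ref{cases}, the graph $\G$ is locally geometric.
\end{lemma}

\begin{proof}
We work in a local graph $\Delta$, and take as lines the maximal cliques with more than $\lambda+2-2gb$ vertices. Every edge is in a line by Lemma \ref{big}. Two distinct maximal cliques share at most $\mu$ vertices, and if they share an edge then their union has at most $\lambda+2$ vertices. Two lines on one edge would thus give $2(\lambda+2-2gb)-\mu<\lambda+2$. This says $\Theta<2gb$, contrary to Lemma \ref{num}(i). So each edge lies in exactly one line.

Let $\ell$ be a line with $q+1$ vertices, and put $Y=\lambda+1-q$, so that $0\le Y<2gb$. We have $q+1>\mu+2\Theta-2gb\ge\mu+2$. A vertex outside $\ell$ is nonadjacent to some vertex of $\ell$, so it has at most $\mu$ neighbours in $\ell$. Hence it is nonadjacent to two vertices of $\ell$, and by Lemma \ref{basic}(i) it has at most $g$ neighbours in $\ell$.

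Fix $u\in\ell$, and count the edges between $\ell\setminus\{u\}$ and the $a-q=(r+1)b+Y$ neighbours of $u$ outside $\ell$. We get $qY\le(g-1)(a-q)$, that is, $Y(q-g+1)\le K$. Since $\mu\ge gb\ge2g$, we have $q-g+1\ge L-Y$. Therefore
\[
Y(L-Y)\le K.
\]
We claim $(n+1)q>a$. If $g=1$, then $K=0$ and $Y<2b<L$, so $Y=0$. Then $q=r+\mu-b\ge r$, and the claim follows from $\mu<r$. If $g\ge2$, then $Y<2gb\le b(gn-1)$, so $Y\le gn-1$ by Lemma \ref{num}(ii). Using $r\ge gn^2$ and $\mu\ge gb$, we find
\[
(n+1)q-a\ \ge\ r+n\mu-(n+1)(gn+n-2)\ \ge\ (n-2)(gn-n-1)\ >\ 0.
\]

By the claim, each vertex lies on at most $n$ lines. These lines cover its $a$ neighbours, and each covers at most $a/n$ of them by Lemma \ref{srg}(iii). So every line is a Delsarte clique.
\end{proof}

\noindent
The first assertion of the next lemma is \cite[Lem.~2.3]{KLL}.

\begin{lemma}\label{meet}
Under Assumption \ref{star}, suppose $\G$ is locally geometric, and let $\partial(x,z)=2$. Then each line of $\Delta(x)$ meets $M(x,z)$ in $0$ or $1+\mu/n$ vertices. Each $y\in\cA_2$ lies on exactly one line that meets $M(x,z)$. Moreover $\mu=gn$ and $c_2=\mu+n$.
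\end{lemma}

\begin{proof}
Suppose the line $\ell$ contains $w\in M(x,z)$. Then $(\ell\setminus\{w\})\cup\{x\}$ is a Delsarte clique of $\Delta(w)$, so it contains exactly $\mu/n$ neighbours of $z$. This gives the first assertion. It follows that $\gamma=e(1+\mu/n)$, where $e\ge1$ is the number of lines on $y$ that meet $M(x,z)$. By Lemma \ref{basic}(iii) we have $e<n/(n-1)\le2$. So $e=1$ and $\mu=gn$. Now $c_2=\mu+n$ by Lemma \ref{basic}(ii).
\end{proof}

\begin{prop}\label{notii}
Case (ii) of Proposition \ref{cases} does not occur.
\end{prop}

\begin{proof}
Suppose it does. Then Lemmas \ref{geom} and \ref{meet} apply, and each line has $r+g+1$ vertices. Let $ww'$ be an edge of $\Delta(x)$. Its ends have $\lambda-(r+g-1)=(g-1)b$ common neighbours in $\Delta(x)$ off the line $ww'$.

Suppose $y$ is one of these. Let $z$ be any of the $a-\lambda-1=(r+1)b$ common neighbours of $w,w'$ in $\G_2(x)$. The lines $yw$ and $yw'$ are distinct and both meet $M(x,z)$. By Lemma \ref{meet} we have $y\notin\cA_2$, so $y$ is adjacent to $z$. But the triangle $w,w',y$ has only $\lambda$ common neighbours. Hence $(r+1)b\le\lambda=\mu+r-n<2r$, which is impossible since $b\ge2$.

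We conclude that $g=1$ and $\mu=n$. Now each line has $r+2$ vertices, each vertex is on $n$ lines, and a vertex off a line has exactly one neighbour on it. So we have a generalized quadrangle, and Lemma \ref{higman} gives $r+1\le(n-1)^2$. This contradicts $r\ge n^2$.
\end{proof}

\section{Triangle-free local graphs}

In this section we treat case (iii) of Proposition \ref{cases}. Here $c_2=2\mu$, so $\mu\ge2$ by Lemma \ref{JK}(i). Since $n=r+\mu$, every integer $\xi\ge0$ satisfies
\begin{equation}\label{phi}
\varphi(\xi)=rn-\xi(\xi+\mu)\le rn-2\xi .
\end{equation}
We put
\[
\psi(\xi)=a-\xi-\varphi(\xi)=\mu+\xi(\xi+\mu-1),
\]
and note that $\psi(0)=\mu$ and $\psi(\mu)=2\mu^2=\alpha_3$.

\begin{lemma}\label{closed}
In case (iii) of Proposition \ref{cases}, let $S$ be a nonempty set of vertices of a local graph $\Delta$. Suppose $S$ induces a regular graph with valency $\psi(\xi)$, for some integer $\xi\ge1$. Then some vertex of $\Delta$ outside $S$ has at least two neighbours in $S$.
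\end{lemma}

\begin{proof}
Otherwise $S$ contains all common neighbours in $\Delta$ of any two of its vertices. Then $S$ induces a connected noncomplete strongly regular graph with $\lambda=0$ and the same $\mu$. Its second largest eigenvalue $\eta\ge0$ satisfies $\eta(\eta+\mu)=\xi(\xi+\mu-1)$, so $\xi-1<\eta<\xi$. Since $\lambda\ne\mu-1$, this contradicts Lemma \ref{srg}(ii).
\end{proof}

\begin{lemma}\label{six}
In case (iii) of Proposition \ref{cases}, suppose $d\ge6$ or $\G$ is tight. Then $d=6$, the graph $\G$ is tight, $r=2\mu^2$, and
\begin{equation}\label{alphas}
(\alpha_1,\dots,\alpha_6)=(0,\ \mu,\ r,\ a-r,\ a-\mu,\ a).
\end{equation}
Moreover $\mu\in\{2,3,4,7\}$.
\end{lemma}

\begin{proof}
Lemma \ref{closed} with $S=\cC_3$ gives $\gamma_3\ge2$. Since $\varphi(\alpha_3)\ge0$, lines (\ref{gam}) and (\ref{phi}) yield $a-\alpha_3-\alpha_4\le rn/2-\alpha_3$. Hence
\[
\alpha_4\ge\mu+rn/2>a/2,
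\]
and $d\le6$ by Lemma \ref{mono}(ii). Let $4\le i\le d-1$, and put $\xi=a-\alpha_{i+1}$. By Lemma \ref{mono}(i) we have $\xi<a/2<\alpha_i$. By (\ref{bet}) and (\ref{phi}),
\[
\beta_i(\alpha_i-\xi)=\varphi(\xi)\le rn-2\xi<2(\alpha_i-\xi).
\]
Therefore
\begin{equation}\label{down}
\beta_i=1,\qquad a-\alpha_i=\psi(a-\alpha_{i+1})\qquad(4\le i\le d-1).
\end{equation}

Suppose $d=5$. Then $\G$ is tight, so $\alpha_5=a$, and $a-\alpha_4=\mu<\alpha_3$. This contradicts Corollary \ref{split}(ii). So $d=6$. The set $\cB_4$ induces a graph with valency $\psi(a-\alpha_6)$, and $\beta_4=1$. By Lemma \ref{closed} we get $\alpha_6=a$, so $\G$ is tight. Now (\ref{down}) gives $a-\alpha_5=\mu$ and $a-\alpha_4=2\mu^2=\alpha_3$. By (\ref{gam}) we find $\varphi(\alpha_3)=0$, so $r=\alpha_3$. This proves (\ref{alphas}).

To restrict $\mu$, fix an edge $xw$ of $\G$. The set $D=\G(x)\cap\G(w)$ is a coclique of size $a$. For $z\in\G(w)\cap\G_2(x)$, call $\G(z)\cap D$ a block. It is the part of $M(x,z)\cong K_{\mu,\mu}$ that does not contain $w$. Two distinct vertices $y,y'\in D$ have a common neighbour $z\ne x$ in $\Delta(w)$, so they lie in a block. They also determine this block. Indeed, the other part of $M(x,z)$ consists of all common neighbours of $y,y'$ in $\Delta(x)$, and the block consists of all common neighbours in $\Delta(x)$ of that part. Hence the blocks on $y$ partition $D\setminus\{y\}$, and $\mu-1$ divides $a-1=4\mu^4+2\mu^3+\mu-1$. So $\mu-1$ divides $6$.
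\end{proof}

\begin{prop}\label{notiii}
If $d\ge6$ or $\G$ is tight, then case (iii) of Proposition \ref{cases} does not occur.
\end{prop}

\begin{proof}
Suppose it does, and apply Lemma \ref{six}. By (\ref{alphas}) and Lemma \ref{cab}, we have $\beta_{6-i}=\gamma_i$ and $b_{6-i}=c_i$ for $i=1,2,4,5$. Also $b_0=c_6$. By \cite[Prop.~4.2.2]{BCN}, the graph $\G$ is antipodal, and its folded graph $\bar\G$ is distance-regular with intersection array $\{k,b_1,b_2;1,c_2,c\}$, where $c=k-a_3$. From (\ref{abc}) and Lemma \ref{srg}(i),
\[
c_2=2\mu,\qquad a_2=2\mu(a-\mu),\qquad c=(4\mu+1)(a-r).
\]
By \cite[Sect.~4.1.B]{BCN}, the three eigenvalues of $\bar\G$ other than $k$ are those of
\[
T=\begin{pmatrix}-1&b_1&0\\ 1&a+1-c_2&b_2\\ 0&c_2&a_2+c_2-c\end{pmatrix}.
\]

One of them is the least eigenvalue $\theta_6$ of $\G$. To see this, note that the sixth distance matrix of $\G$ has only the eigenvalues $k_6$ and $-1$. It acts on the $\theta_6$-eigenspace as a positive scalar by \cite[Lem.~2.4(ii)]{JKT}, so that eigenspace consists of vectors constant on antipodal classes. By Lemma \ref{tight}, and since $b_1=a(r+1)(n-1)/\mu$,
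\[
\theta_6=-1-\frac{b_1}{r+1}=-(2\mu+1)(a-r).
\]
Let $\theta,\theta'$ be the other two eigenvalues of $T$. From the trace of $T$ and the determinant of $T+I$, we obtain
\begin{align*}
\Sigma&:=\theta+\theta'=a+2\mu(r-\mu),\\
\Pi&:=-(1+\theta)(1+\theta')=(r+1)(c-a_2-c_2-1).
\end{align*}
Thus $(\theta-\theta')^2=(\Sigma+2)^2+4\Pi$ takes the following values.
\[
\begin{array}{r|rrrrrr|r}
\mu&r&a&a_2&c&\Sigma&\Pi&(\theta-\theta')^2\\ \hline
2&8&82&320&666&106&3069&23940\\
3&18&381&2268&4719&471&46436&409473\\
4&32&1156&9216&19108&1380&326139&3214480\\
7&98&10297&144060&295771&11571&15017904&194005945
\end{array}
\]
No entry of the last column is a square modulo $25$. So $\theta,\theta'$ are algebraically conjugate, and they have the same multiplicity $m$ in $\bar\G$. Let $m'$ be the multiplicity of $\theta_6$ in $\bar\G$. The square of the adjacency matrix of $\bar\G$ has all diagonal entries equal to $k$, so
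\begin{equation}\label{trace}
(k^2-k)+m'(\theta_6^2-k)+m(\theta^2+\theta'^2-2k)=0.
\end{equation}
Since $\mu\ge2$, we have $2k=2+2a+2a(a-1)/\mu\le a^2+a+2$. Hence $\theta_6^2>a^2>k$. Also $\theta\theta'=-\Pi-\Sigma-1<0$, so $\theta^2+\theta'^2>\Sigma^2\ge(a+2)^2>2k$. All three terms in (\ref{trace}) are positive, a contradiction.
\end{proof}

\section{The classification}

\begin{prop}\label{list}
Under Assumption \ref{star}, suppose $d\ge6$ or $\G$ is tight. Then $\G$ is one of
\begin{equation}\label{graphs}
J(2d,d),\quad \tfrac12H(2d,2),\quad \tfrac12H(2d+1,2),\quad \bar J(4d,2d),\quad \text{the folded halved $4d$-cube}.
\end{equation}
Of these, exactly the first two are tight.
\end{prop}

\begin{proof}
By Propositions \ref{cases}, \ref{notii} and \ref{notiii}, we have $n=2$. Consider the graphs in Lemma \ref{srg}(iv). A cocktail party graph has $r=0$. For the Petersen, Clebsch, Schl\"afli, Shrikhande and Chang graphs, $(\mu,r)$ equals $(1,1)$, $(6,2)$, $(8,4)$, $(2,2)$ and $(4,4)$. Since $\mu<r$, each local graph of $\G$ is a lattice graph or a triangular graph.

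The rows and columns of $K_m\times K_m$ are Delsarte cliques that partition its edges. So are the $m$ cliques of $J(m,2)$ formed by the pairs on a given point. Thus $\G$ is locally geometric, and $c_2=\mu+2$ by Lemma \ref{meet}. Also $\lambda=\mu+r-2>0$. By Lemma \ref{JK}(ii), the graph $\G$ appears in (\ref{graphs}) or is the folded halved $(4d+2)$-cube.

The last graph is not $1$-homogeneous. Represent its vertices by even sets up to complementation, and take $x=\emptyset$, $y=\{1,2\}$. A $2d$-set $z$ with $|z\cap y|\le1$ lies in $D_d^d$, and $|\G_{d-1}(z)\cap D_1^1|$ is $0$ or $2d-1$ according as $|z\cap y|$ is $0$ or $1$.

Finally, the graphs in (\ref{graphs}) have $a_d=0,\ 0,\ 2d,\ 2d^2,\ 4d^2$, respectively. The first two are tight by \cite[Sect.~13]{JKT}, and the others are not by Lemma \ref{tight}.
\end{proof}

\begin{theorem}\label{homog}
Let $\G$ be a locally connected $1$-homogeneous distance-regular graph with diameter $d\ge6$. Then $\G$ is one of the five graphs in (\ref{graphs}).
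\end{theorem}

\begin{proof}
Assumption \ref{star} holds by Corollary \ref{split}(ii). Apply Proposition \ref{list}.
\end{proof}

\begin{rem}
A $1$-homogeneous graph with $a_1\ne0$ that is not locally connected is a regular near $2d$-gon \cite{JK1}. So for $d\ge6$, the alternative ``$k\le F(b)$'' may be deleted from the main theorem of \cite{KAGL}.
\end{rem}

\begin{theorem}\label{main}
Let $\G$ be a nonbipartite distance-regular graph with diameter $d\ge6$. Then the following are equivalent.
\begin{enumerate}
\item Equality holds in the Fundamental Bound (\ref{FB}).
\item $\G$ is the Johnson graph $J(2d,d)$ or the halved cube $\frac12H(2d,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemma \ref{tight}, Theorem \ref{homog}, and the last assertion of Proposition \ref{list}.
\end{proof}

\section{Tight graphs with diameter five}

\begin{theorem}\label{five}
Let $\G$ be a tight distance-regular graph with diameter $5$. Then $\G$ is an antipodal double cover. With $\mu,r,n$ and $a=\mu+rn$ as in Definition \ref{setup}, its intersection array is $\{k,b_1,b_2,c_2,1;\,1,c_2,b_2,b_1,k\}$, where
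\begin{align*}
k&=\frac{(a-r)(a+n)}{\mu},& b_1&=k-a-1,\\
c_2&=\frac{a(r-\mu)(n+\mu)}{\mu(a-2\mu)},& b_2&=k-c_2-\frac{a(a-\mu)}{2\mu}.
\end{align*}
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_3$. If $\alpha\le r$, then $\G$ is $J(10,5)$ or $\frac12H(10,2)$ by Proposition \ref{list}. But these have $(\alpha,r)=(4,3)$ and $(8,6)$. So $\alpha>r$, and $\alpha+\alpha_4>a$ by Corollary \ref{split}(ii).

By (\ref{bet}) with $i=3$ we get $\varphi(a-\alpha_4)>0$, so $\alpha_4>a-r>rn/2$. Since $\alpha_5=a$, line (\ref{bet}) with $i=4$ reads $\beta_4\alpha_4=rn$. Hence $\beta_4=1$ and $\alpha_4=a-\mu$. In particular $\varphi(\mu)>0$. Now Lemma \ref{cab} gives $b_4=1$, $a_4=a$, $c_4=b_1$, and
\begin{equation}\label{N}
\mu a_2=\alpha(a-\mu),\qquad \mu a_3=(a-\mu)(a-\alpha),\qquad N:=\frac{b_3}{c_2}=\frac{(a-\alpha)(a-\mu-\alpha)}{\alpha(\alpha-\mu)}.
\end{equation}

Fix a vertex $z$, put $\Omega=\G_5(z)$, and pick $x\in\Omega$. Since $c_5=k$, we have $|\Omega|=k_5=Nb_2/c_3$. Each $y\in\G(x)$ lies in $\G_4(z)$. Its only neighbour in $\Omega$ is $x$, and its only neighbours in $\G_4(z)$ are the $a$ common neighbours of $x,y$. Therefore $\G_2(x)\subseteq\G_3(z)$, and every other vertex of $\Omega$ is at distance at least $4$ from $x$.

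Each $v\in\G_2(x)$ is at distance $2$ from exactly $b_3b_4/c_2=N$ vertices of $\Omega$. One of them is $x$, and the rest lie in $\G_4(x)$. Each vertex of $\Omega\cap\G_4(x)$ arises in this way from $p^4_{22}=c_3c_4/c_2$ vertices $v$. Hence
\[
|\Omega\cap\G_4(x)|=\frac{k_2(N-1)c_2}{c_3c_4}=\frac{k(N-1)}{c_3}.
\]
This is at most $|\Omega|-1$, so $N(k-b_2)\le k-c_3$. Since $Nc_2=b_3$, we obtain $Na_2\le a_3$. By (\ref{N}) this says $a-\mu-\alpha\le\alpha-\mu$, that is, $2\alpha\ge a$. The reverse inequality holds by Lemma \ref{mono}(ii), so $\alpha=a/2$.

Now (\ref{N}) gives $b_3=c_2$ and $a_3=a_2$. It follows that $c_3=b_2$ and $k_5=1$, so $\G$ is an antipodal double cover. The formulas follow from Lemma \ref{srg}(i) and Lemma \ref{cab}.
\end{proof}

\begin{cor}\label{prim}
Every tight distance-regular graph with diameter at least $5$ is an antipodal double cover. In particular, the inequality (\ref{FB}) is strict for every primitive distance-regular graph with diameter at least $5$.
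\end{cor}

\begin{proof}
The graphs $J(2d,d)$ and $\frac12H(2d,2)$ are antipodal double covers. Apply Theorems \ref{main} and \ref{five}.
\end{proof}

\section{Examples}

The table lists the scalars of Definition \ref{setup} for four of the tight graphs in \cite[Sect.~13]{JKT}.
\[
\begin{array}{l|c|cccc|c|c}
\text{Name}&d&a&\mu&r&n&\alpha_i&\gamma_2\\ \hline
J(2d,d)&d&2(d-1)&2&d-2&2&2(i-1)&2\\
\frac12H(2d,2)&d&4(d-1)&4&2d-4&2&4(i-1)&3\\
\text{Conway--Smith}&4&3&1&1&2&0,1,2,3&1\\
\text{Patterson}&4&36&4&8&4&0,4,16,36&2
\end{array}
\]
The Conway--Smith graph is an antipodal triple cover, and the Patterson graph is primitive. So neither assertion of Corollary \ref{prim} extends to $d=4$, and neither does Theorem \ref{main}. Theorem \ref{main} extends to $d=5$ if and only if $J(10,5)$ and $\frac12H(10,2)$ are the only tight graphs with the arrays of Theorem \ref{five}. We have not been able to decide this.

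\end{document}
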